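# Robust Additive Randomized Encodings: On Removing the Trusted Setup from Non-Interactive Secure Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider secure computation over an adder channel. Each of $n$ parties encodes a short input using only private randomness, and a receiver observes the modulo-2 sum of the encodings. The encoding is $t$-robust if the receiver, together with any $t$ parties, learns nothing beyond the residual function of the honest inputs. The known efficient robust encodings for general classes of functions rely on obfuscation, and the known efficient protocols that avoid it need a trusted dealer. We show that neither is needed for any constant $t$. Every polynomial-size formula has a statistically $t$-robust encoding of polynomial length. If one-way functions exist, every polynomial-size circuit has an efficient computationally $t$-robust encoding. For arbitrary functions, we bound the worst-case length from above and below in terms of the cost of private simultaneous messages. It follows that every function of $n$ bits has a statistically $t$-robust encoding of length $n^{O(\log n)}$. In our schemes the parties guess secret shares instead of receiving them, and the channel reconstructs a value only when the guesses are consistent.

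## 1 Introduction

Many networks offer addition as a basic service. Signals superimpose on a shared medium, secure aggregation systems sum the reports of their users, and an anonymous channel can emulate a private sum [2]. Halevi, Ishai, Kushilevitz and Rabin [1] asked what else can be computed securely with one use of such a service. In an *additive randomized encoding* (ARE) of a function $f$, each party independently maps its input to a random group element. The sum of these elements reveals the value of $f$ and nothing more.

The problem is well understood when the receiver acts alone. Efficient AREs were obtained from bilinear groups in [1] and from public-key encryption in [3]. Bitansky, Erabelli, Garg and Ishai [4] then showed that every function has a statistical ARE. Their encoding is efficient for $\mathrm{NC}^1$ and $\mathrm{NL}$, and one-way functions suffice for an efficient computational encoding of all circuits.

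Collusion changes the problem. Parties that cooperate with the receiver can subtract their own encodings and substitute new ones. They therefore learn the *residual function*, that is, $f$ with the honest inputs fixed. An ARE is *robust* if they learn nothing else. Robust AREs for general circuits were constructed from ideal obfuscation in [1]. Bitansky and Freizeit [5] constructed them from indistinguishability obfuscation and an additional primitive.

A parallel line of work gives the parties correlated randomness instead of an adder. Without collusion, this is the model of private simultaneous messages (PSM) [6, 7], in which every function was recently shown to have quasi-polynomial cost [8]. With collusion, it is non-interactive multiparty computation [9]. Benhamouda, Krawczyk and Rabin [10] showed that a constant number of colluders can be tolerated efficiently in this model, unconditionally for $\mathrm{NC}^1$ and from one-way functions for all circuits. Their protocols need a trusted dealer. The dealer can be replaced by a public-key infrastructure and a common random string, but again by means of obfuscation [11].

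Thus, each of these efficient collusion-resistant solutions assumes either obfuscation or a dealer. Can an adder alone take the place of both? To the best of our knowledge, this was open even for $\mathrm{NC}^1$ and a single colluding party.

In this paper, we answer the question positively for every constant number of colluders. We obtain both general results of [10] in the adder model, with no setup and with negligible error. We also obtain robust encodings of quasi-polynomial length for arbitrary functions.

The new step is a way of computing on random values that no small coalition can read or change. The parties guess Shamir shares [21], and the guesses are checked by the pairwise tests of verifiable secret sharing [12, 13]. Many attempts are needed, and the parties cannot agree on a single successful one. Hence every random value exists in several independent copies. We show that suitable versions of three classical tools remain private under this duplication: the syndrome selectors of [10], Kilian's randomization [14], and distributed garbling [16, 22].

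## 2 System Model

There are $n$ parties and one receiver. Party $i$ holds $x_i\in\{0,1\}^\ell$, and $f:(\{0,1\}^\ell)^n\to\{0,1\}$ is public. Longer outputs are handled by encoding each output bit independently. Party $i$ transmits $\mathrm{Enc}_i(x_i)\in\mathbb F_2^L$, where $L$ is the *length* of the encoding. The coins of different parties are independent. The receiver observes
$$Y=\sum_{i=1}^n \mathrm{Enc}_i(x_i).$$
For a security parameter $\lambda$, the reliability constraint is
$$\Pr[\mathrm{Dec}(Y)\ne f(x)]\le 2^{-\lambda}\quad\text{for all }x. \tag{1}$$

Let $C\subseteq[n]$ be the set of colluding parties and $H=[n]\setminus C$ the set of honest parties. Whatever the coalition transmits, its information about $x_H$ is contained in $Y_H=\sum_{i\in H}\mathrm{Enc}_i(x_i)$. Let $f_{x_H}$ be the truth table of $x_C\mapsto f(x_H,x_C)$. The privacy constraint is that some simulator satisfies
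$$d_{\mathrm{TV}}\big(Y_H,\ \mathrm{Sim}(C,f_{x_H})\big)\le 2^{-\lambda}\quad\text{for all } |C|\le t \text{ and all } x_H. \tag{2}$$
This includes $C=\emptyset$.

An encoding satisfying (1) and (2) is a *statistically $t$-robust ARE*. For a *computationally $t$-robust ARE*, all algorithms run in time polynomial in $\lambda$, and the two distributions in (2) need only be indistinguishable by polynomial-size circuits. Throughout, $t\ge1$ and $n\ge 4t+1$.

A *PSM protocol* for $g:\{0,1\}^N\to\{0,1\}$ is a joint distribution of $N$ pairs of strings, called labels. The two labels of a pair have the same fixed length, and an input $z$ selects one label from each pair. The selected labels must determine $g(z)$ and be simulatable from $g(z)$. Let $\Gamma(N,\lambda)$ be the least total length of the selected labels that suffices for every $g$, with both errors at most $2^{-\lambda}$.

## 3 Main Results and Discussions

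The first result is unconditional and covers $\mathrm{NC}^1$.

**Theorem 1 (Formulas).** *If $f$ has a Boolean formula of size $s$, then it has a statistically $t$-robust ARE of length*
$$L\le (n2^\ell)^{O(t^3)}\,(s\lambda)^{O(1)}.$$
*The encoders, the decoder and the simulator run in time polynomial in this bound.*

The proof is given in Section 6. The second result covers all efficiently computable functions.

**Theorem 2 (Circuits).** *Assume that one-way functions secure against polynomial-size circuits exist, and fix $t$. Every family of functions with $n\le\lambda^{O(1)}$, $\ell=O(\log\lambda)$ and circuits of size $\lambda^{O(1)}$ has a computationally $t$-robust ARE. The algorithms take the circuit as an input.*

The proof is given in Section 7. For the third result, let $L_t(n,\lambda)$ be the least length that suffices for a statistically $t$-robust ARE of every $f:\{0,1\}^n\to\{0,1\}$.

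**Theorem 3 (Arbitrary functions).** *For every $t$ there is a constant $c$ such that*
$$\frac{\Gamma(n,\lambda)}{n}\ \le\ L_t(n,\lambda)\ \le\ (n\lambda)^{c}\;\Gamma\big(\lceil cn\log n\rceil,\ \lambda+\lceil c\log(n\lambda)\rceil\big)^{O(1)}.$$

The proof is given in Section 8. Ball, Podolskii and Prior [8, Theorem 1] proved that every Boolean function of $N$ bits has a perfectly correct and perfectly private PSM protocol of length $2^{O(\log^2N)}$. This yields the following.

**Corollary 1 (Quasi-polynomial length).** *For every fixed $t$, we have $L_t(n,\lambda)\le n^{O(\log n)}\lambda^{O(1)}$.*

We have the following remarks.

**Remark 1.** Theorems 1 and 2 add robustness to the results of [4] for $\mathrm{NC}^1$ and for circuits, when the inputs are short. No further assumption is used. Theorem 3 concerns length only, since an arbitrary function cannot be computed efficiently.

**Remark 2.** Some restriction on the number $t\ell$ of colluding input bits is to be expected. Without one, efficient robust encodings of circuits imply indistinguishability obfuscation [5]. We do not claim that the exponent $t^3$ or the condition $n\ge4t+1$ is optimal.

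**Remark 3.** As observed in [1], a robust ARE gives a collusion-resistant non-interactive protocol in the shuffle model. Each party splits its encoding into additive shares and sends them anonymously [2]. Hence our upper bounds hold in that model with polynomial overhead.

**Example: majority voting.** Majority has polynomial-size formulas [23]. By Theorem 1, $n$ voters can each transmit once, with polynomial length and no keys, so that the receiver learns only the winner. A coalition of the receiver and $t$ voters learns the honest tally only when its own votes could change the outcome.

## 4 Computing on Hidden Values without Setup

Let $Q$ be the least power of two with $Q>2n$ and $Q\ge2^\ell$, and let $\mathbb F$ be the field of size $Q$. We identify $\mathbb F$ with $\mathbb F_2^{\log Q}$, so the channel adds field elements. Fix distinct nonzero $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n\in\mathbb F$. The integer $\sigma\ge1$ is an internal error parameter, chosen at the end of Section 5.

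### 4.1 Motivating Example: $n=5$, $t=1$

Suppose that the parties need a hidden random value $r$. Taking $r=r_1+\dots+r_5$ does not fix it, because a colluding party can re-evaluate everything with a different $r_j$.

Instead, party $j$ guesses a polynomial $g_j$ of degree at most one. If $g_j(\alpha_k)=g_k(\alpha_j)$ for all pairs, the guesses are rows of one symmetric bivariate polynomial $S$. The numbers $g_j(0)$ are then Shamir shares of $r=S(0,0)$. If party 5 colludes, the four honest guesses already determine $S$, so party 5 can neither learn nor change $r$.

Given two such sharings, each party multiplies its two shares and a Lagrange coefficient, and the channel outputs $rr'$. We mask this output by keys that are released only if the tests pass.

All tests for one sharing pass with probability $Q^{-7}$, so many attempts are needed. The tests among four honest parties pass with the larger probability $Q^{-5}$. A coalition therefore sees more successful attempts than an honest receiver does. For this reason, we require privacy for every possible set of successful attempts.

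### 4.2 Programs and Conditional Release

A *program* is a public list of slots and cells. Its *size* is their total number.

- A *slot* holds a vector over $\mathbb F$ of dimension at most $\kappa$. It is either *hidden*, or *owned* by one party, which assigns its value.
- A *cell* lists some slots and specifies a polynomial $P$ of total degree at most $4$ in their values. Each party $i$ gives the cell an *offset* $o_i\in\mathbb F$, which is zero unless stated otherwise.

Each party chooses its assigned values and offsets from its own input and coins. They may be correlated across slots and cells.

Fix a coalition $C$. A *pattern* declares some slots *live*, and specifies the values of the live slots owned by members of $C$. A cell is live if all the slots that it lists are live. Give the live hidden slots independent uniform values, and give the live slots of honest owners their assigned values. The *ideal view* consists of the pattern and the value
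$$P+\sum_{i\in H}o_i \tag{3}$$
of every live cell. Put $p_0=Q^{-\kappa(4t+1)(t+1)}$.

We need the following two-party lemma. Such an encoding also follows from the general theorem of [4]. We give a direct proof for completeness.

**Lemma 1 (Conditional release).** *Suppose one party holds bits $a,k$ and another holds a bit $b$. There is an encoding of length $O(\sigma^2)$ whose sum is within distance $2^{-\sigma}$ of a distribution that is fixed if $a\ne b$, and depends only on $k$ if $a=b$. If $a=b$, then $k$ can be decoded with error at most $2^{-\sigma}$.*

**Proof:** Let $h=\sigma+3$ and $q(z)=\sum_{i=1}^h z_{2i-1}z_{2i}$ on $\mathbb F_2^{2h}$. One round uses two blocks of $2h$ bits, indexed by $\mathbb F_2$, and one extra bit.

The first party picks a uniform bit $a'$ and a uniform $z$. It writes $z$ in block $a'$ and zero in the other block. Its extra bit is $q(z)+k'$, where $k'=k$ if $a'=a$, and $k'$ is a fresh uniform bit otherwise.

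The second party picks uniform $b'$ and $z'$. It writes $z'$ in block $b'+1$ and zero in the other block. Its extra bit is $q(z')+k''$, where $k''=0$ if $b'=b$, and $k''$ is a fresh uniform bit otherwise.

Let $Z_0,Z_1$ be the blocks of the sum, and let $\gamma$ be its extra bit plus $q(Z_0)+q(Z_1)$. There are two equally likely cases.

- If $a'=b'$, then $(Z_0,Z_1)$ is uniform and independent of $\gamma=k'+k''$. When $a\neq b$, the bit $\gamma$ is uniform. When $a=b$, it equals $k$ with probability $3/4$.
- If $a'\ne b'$, then a uniformly chosen block holds the uniform vector $w=z+z'$, and the other block is zero. For $w\ne0$, the map $z\mapsto q(z)+q(z+w)+q(w)$ is linear and nonzero. Hence $\gamma$ is uniform given $a'$ and $w$.

One round is thus within $2^{-2h}$ of a distribution of the required form, in which $\Pr[\gamma=k]=5/8$ if $a=b$. Use $32(\sigma+1)$ independent rounds and decode by majority. The total distance is at most $2^{-\sigma-1}$. By Hoeffding's inequality, the majority in the ideal distribution errs with probability at most $e^{-\sigma-1}$. ∎

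The next lemma states that the adder channel can execute any program.

**Lemma 2 (Evaluation lemma).** *A program of size $D$ has an encoding of length $L\le(D\kappa Q\sigma)^{O(1)}$ with the following properties.*

1. *For each $|C|\le t$, there is a simulator that first chooses a random pattern, then receives the ideal view under that pattern, and outputs a sample within distance $L2^{-\sigma}$ of $Y_H$.*
2. *For $C=\emptyset$, the slots are live independently, each with probability at least $p_0$. The receiver recovers the ideal view except with probability $L2^{-\sigma}$.*

*All algorithms run in time polynomial in the length bound.*

The proof occupies the rest of this section.

### 4.3 General Encoding Scheme

Let $J=\{1,\dots,4t+1\}$. Let $\nu_j$, $j\in J$, be the Lagrange coefficients that recover the value at $0$ of a polynomial of degree at most $4t$ from its values at the points $\alpha_j$.

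1. *Guessing:* For each coordinate of each slot, each $j\in J$ picks an independent uniform polynomial $g_j$ of degree at most $t$. If the slot is owned and the coordinate is assigned the value $v$, the owner also picks a uniform polynomial $p$ of degree at most $t$ with $p(0)=v$.

2. *Testing:* The tests of this coordinate are $g_j(\alpha_k)=g_k(\alpha_j)$ for $j<k$ in $J$. For an owned slot, they also include $p(\alpha_j)=g_j(0)$ for $j\in J$. The *endpoints* of a test are the parties that know its two sides. If they coincide, that party plays both roles. Each test has its own position in the encoding, in which each endpoint transmits its side.

3. *Locking:* View each test as $\log Q$ comparisons of bits. For each cell and each comparison belonging to one of its slots, the first endpoint picks a fresh uniform key in $\mathbb F$. The two endpoints release each bit of the key by Lemma 1, with the compared bits as $a$ and $b$.

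4. *Evaluation:* Each cell has its own position. There, each party transmits its offset plus all the keys that it picked for the cell. Each $j\in J$ also adds $\nu_jP(\mathbf g_j(0))$, where $\mathbf g_j(0)$ lists its numbers $g_j(0)$ for the slots of the cell.

### 4.4 Privacy, Reliability, and Length

Fix $C$, and condition on the assigned values and offsets of the honest parties. Let $\tau$ be the part of $Y_H$ produced in Step 2. For a test with two honest endpoints, $\tau$ contains the sum of the sides, which is zero exactly when the test passes. For a test with one honest endpoint, it contains the honest side. Declare a slot live if all its tests with two honest endpoints pass.

**Values of live slots:** Consider one coordinate of a live slot. Choose $t+1$ members of $J\cap H$. Interpolate a polynomial $S(X,X')$, of degree at most $t$ in each variable, with $S(\alpha_j,\cdot)=g_j$ for these members. Their tests make $S$ symmetric on a $(t+1)\times(t+1)$ grid, so $S$ is symmetric. For any other $k\in J\cap H$, the tests show that $g_k$ and $S(\alpha_k,\cdot)$ agree at $t+1$ points. Hence
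$$g_j=S(\alpha_j,\cdot)\quad\text{for all } j\in J\cap H. \tag{4}$$
Define the value of the coordinate to be $S(0,0)$.

If the owner is honest, its tests give $S(\cdot,0)=p$, so the value is the assigned one. If the owner colludes, $\tau$ contains $g_j(0)$ for all $j\in J\cap H$, so $\tau$ determines the value. Thus $\tau$ determines a pattern. For $k\in J\cap C$, it also contains $g_j(\alpha_k)=S(\alpha_k,\alpha_j)$ for all $j\in J\cap H$, and so determines $S(\alpha_k,0)$.

**Distribution of the values:** Let $Z(X)=\prod_{k\in J\cap C}(1-X/\alpha_k)$. Take one coordinate of a slot that is hidden or has an honest owner. For $\delta\in\mathbb F$, consider the bijection
$$g_j\mapsto g_j+\delta Z(\alpha_j)Z\quad(j\in J\cap H),\qquad p\mapsto p+\delta Z.$$
In a test with two honest endpoints, both sides change by the same amount. In a test with one honest endpoint, the honest side does not change. So $\tau$ is preserved, whether or not the slot is live. The number $p(0)$, and the value of a live coordinate, change by $\delta$.

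It follows that the law of $\tau$ does not depend on the assigned values. It also follows that, given $\tau$, the live hidden slots have independent uniform values.

**Privacy:** The simulator samples $\tau$ by running Steps 1 and 2 with all assigned values equal to zero. It requests the ideal view under the resulting pattern, and samples the keys of the honest parties.

Consider an instance of Lemma 1. If it has one honest endpoint, that endpoint's contribution can be generated from $\tau$ and the key. If it has two, we replace its sum by the ideal distribution of Lemma 1. All these replacements together cost at most $L2^{-\sigma}$.

A cell that is not live has a failed comparison with two honest endpoints. After the replacements, the corresponding key occurs only in the position of that cell. This position is therefore uniform and independent of the rest of the view.

For a live cell, let $\mathbf S$ list the polynomials $S$ of its slots. The polynomial $P(\mathbf S(X,0))$ has degree at most $4t$. By (4),
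$$\sum_{j\in J\cap H}\nu_jP(\mathbf g_j(0))=P(\mathbf S(0,0))-\sum_{k\in J\cap C}\nu_kP(\mathbf S(\alpha_k,0)). \tag{5}$$
The last sum is determined by $\tau$. So the position of the cell is determined by $\tau$, the keys and the value (3). This proves the first property.

**Reliability:** Let $C=\emptyset$. For any $p$, at least one tuple of guesses passes all tests, namely the rows of $p(X)+p(X')-p(0)$. For a hidden slot, the zero guesses pass. Hence each slot is live with probability at least $p_0$. The receiver reads the live slots from $\tau$, decodes and subtracts the keys of the live cells, and obtains (3) by (5).

**Length:** There are $O(D\kappa t^2)$ tests and $O(D^2\kappa t^2\log^2Q)$ instances of Lemma 1. Since $t<Q$, the length bound follows. This completes the proof of Lemma 2. ∎

## 5 Fixing the Inputs of the Colluding Parties

Lemma 2 does not force a colluding owner to have the same value in all of its slots. In this section, we confine the coalition to one input. We adapt the selectors of [10], which release messages only when a syndrome of the inputs takes a prescribed value.

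Fix $d\ge1$, and put $\kappa=\max\{9,2td\}$ and $K=\lceil4\sigma/p_0\rceil=\sigma Q^{O(dt^3)}$. A *group* consists of $K$ slots of equal dimension. They are either all hidden, or all owned by one party and assigned the same value.

A group is *good* if it has a live slot. For a group of hidden $3\times3$ matrices, we require a live invertible one. A uniform matrix is invertible with probability more than $1/4$. Hence, when $C=\emptyset$, each group is good except with probability $e^{-\sigma}$.

An *input program* extends a program in two ways. First, party $i$ chooses a vector $y_i\in\mathbb F^d$ whose first coordinate is $x_i$, padded with zeros. Its other coordinates may be random. Second, there may be *input cells*. The polynomial of an input cell also involves $y_i$ for one index $i$. It is affine in $y_i$ and still has total degree at most $4$.

For any $y_i\in\mathbb F^d$, let $\pi(y_i)$ be the first $\ell$ bits of its first coordinate. For $y_C\in(\mathbb F^d)^C$, the *ideal view at $y_C$* is defined by (3) with $y=(y_H,y_C)$. We say that an input program *computes $f$ with error $\eta$* if the following hold.

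- For $C=\emptyset$, a decoder recovers $f(x)$ from the ideal view whenever all groups are good, except with probability $\eta$.
- For every $|C|\le t$, every pattern and every $y_C$, the ideal view at $y_C$ can be simulated within distance $\eta$ from $C$, the pattern, $y_C$ and the single bit $f(x_H,\pi(y_C))$.

**Lemma 3 (Input fixing).** *Suppose that an input program of size $D$ computes $f$ with error $\eta$, and let $T=\sigma Q^{2td}$. Then $f$ has an encoding of length $L\le Q^{O(dt^3)}(D\sigma)^{O(1)}$ whose errors in (1) and (2) are at most $T\eta+3L2^{-\sigma}$. The transformation is efficient. For polynomial parameters, it also preserves computational privacy.*

**Proof:** For $y,s\in\mathbb F^d$, define
$$A_k(y,s)=\big(y[e]\,\alpha_k^m+s[e]\,\beta_k^m\big)_{e\in[d],\ 0\le m<2t}\in\mathbb F^{2td}.$$
Write $A_C=\sum_{k\in C}A_k$, a linear map of $(y_C,s_C)$. Any $2t$ Vandermonde columns are independent, so $A_C$ is injective for $|C|\le t$. Since $|H|\ge2t$, the vector
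$$u=\sum_{k\in H}A_k(y_k,s_k)$$
is uniform when $s_H$ is uniform, whatever $y_H$ is.

We turn the input program into a program as follows.

1. Keep all slots and all ordinary cells.
2. Each party $k$ picks a uniform $s_k\in\mathbb F^d$, and owns a new group with value $(y_k,s_k)$. Add $2td$ cells with no slots, in which the offsets of party $k$ are the entries of $A_k(y_k,s_k)$. These cells reveal $u$.
3. Consider an input cell with polynomial $P$, index $i$ and offsets $o_j$. Create a new group of hidden slots $\theta\in\mathbb F^{2td}$ for this cell alone. For each $\theta$, each party $j$ picks fresh uniform $\mu^j_1,\dots,\mu^j_n\in\mathbb F$ subject to $\sum_k\mu_k^j=o_j$.
4. Replace this input cell by one cell for each $\theta$, each $k\in[n]$ and each slot $(y,s)$ in the new group of party $k$. This cell lists $\theta$, $(y,s)$ and all slots of the input cell. Party $j$ gives it the offset $\mu^j_k$, and its polynomial is
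$$\varphi_k(y,s)=\langle\theta,A_k(y,s)\rangle+\mathbf 1[k=i]\,P(y).$$
Here the other arguments of $P$ are suppressed.

*Privacy:* Fix a pattern. Condition on the honest inputs and coins of the input program, on $s_H$, and on the values of the original slots. The cells of Step 4 can be live only if both $\theta$ and the original input cell are live. Fix such a pair.

Put $\mu_k=\sum_{j\in H}\mu^j_k$ and $o=\sum_{j\in H}o_j$. The $\mu_k$ are uniform subject to having sum $o$. The values of the live cells of this pair are determined by the pattern, the numbers $\varphi_k(y_k,s_k)+\mu_k$ for $k\in H$, and the affine functions $\varphi_k+\mu_k$ for $k\in C$. These $n$ objects can be sampled from their sum
$$\Phi(y_C,s_C)=o+P(y_i)+\langle\theta,\ u+A_C(y_C,s_C)\rangle. \tag{6}$$
Indeed, their linear parts are read off from $\Phi$, and their constant terms are uniform subject to having sum $\Phi(0)$.

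Now use the uniformity of $\theta$. There are two cases.

- If $u$ is outside the image of $A_C$, then $u$ and the columns of $A_C$ are linearly independent. So $\Phi$ is a uniform affine function.
- Otherwise, $u+A_C(y_C^*,s_C^*)=0$ has a unique solution. The last term of (6) is then uniform among the affine functions that vanish at this solution. So $\Phi$ is uniform subject to its value there, which is the value (3) of the input cell at $y_C^*$.

In the first case, put $y_C^*=0$. Different pairs use independent $\theta$ and independent masks. Hence the whole ideal view of the new program can be sampled from the pattern, $u$, and the ideal view of the input program at $y_C^*$.

The vector $u$ is uniform and independent of all variables of the input program. The simulator therefore samples $u$, computes $y^*_C$, looks up $f(x_H,\pi(y_C^*))$ in $f_{x_H}$, and runs the simulator of the input program.

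*Reliability:* Let $C=\emptyset$. With probability $Q^{-2td}$ we have $u=0$, and the receiver sees this. Suppose also that all groups are good. For each live input cell, the receiver chooses a live $\theta$ and adds one live cell for each $k$. By (6), the result is the value of the input cell. The receiver then decodes $f(x)$.

The final encoding consists of $T$ fully independent copies of the new program, each encoded by Lemma 2. The receiver uses the first copy with $u=0$, which exists except with probability $e^{-\sigma}$. The error bounds follow from a union bound and a hybrid argument over the copies. The new program has size $O(DnK^2)$, which gives the length bound. All simulation steps above are efficient, so the same hybrid argument applies to computational privacy. ∎

In each application below, $L\le L_0\sigma^{O(1)}$ for some $L_0$ independent of $\sigma$. We choose $\sigma=O(\lambda+\log L_0)$ so that $3L2^{-\sigma}\le2^{-\lambda-1}$.

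We will also use the fact that each bit of $v\in\mathbb F$ is a trace $\sum_{e<\log Q}(\gamma v)^{2^e}$ for some $\gamma\in\mathbb F$. It therefore has an arithmetic formula of depth $O(\log Q)$ and an arithmetic circuit of size $O(\log Q)$.

## 6 Achievability Proof for Formulas

The following lemma shows that Kilian's randomization [14] tolerates duplicated randomness. Its optional slot $v$ is needed only in Section 8.

**Lemma 4 (Formulas with duplicated randomness).** *Let $F(y,v)$ be an arithmetic formula over $\mathbb F$ of fan-in two and depth $\Delta$. Its leaves are constants, coordinates of $y$, and coordinates of at most one owned slot $v$. There is a collection of $O(4^\Delta K^2)$ new hidden slots and cells with the following properties.*

1. *If $v$ is not live, none of the cells is live. Otherwise, for every pattern and all $y,v$, the live cells can be simulated exactly from the pattern and $F(y,v)$.*
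2. *If $v$ is live and the new groups are good, then $F(y,v)$ can be decoded from the live cells.*

*If there is no slot $v$, it is treated as live.*

**Proof:** Let $E_{ab}$ denote the $3\times3$ matrix units. By the theorem of Ben-Or and Cleve [15],
$$M_1M_2\cdots M_m=I+F(y,v)E_{12},\qquad m\le4^\Delta,$$
where each $M_r$ has the form $I+\xi E_{ab}$, with $a\ne b$ and $\xi$ a leaf of $F$. No signs are needed in characteristic two. Every $M_r$ has determinant one for all values of the leaves.

For each layer $r=1,\dots,m-1$, create a group of hidden $3\times3$ matrices. Layers $0$ and $m$ each consist of the constant matrix $I$. For every $r\in[m]$, every $R_{r-1}$ in layer $r-1$ and every $R_r$ in layer $r$, create nine cells holding the entries of
$$\operatorname{adj}(R_{r-1})\,M_r\,R_r, \tag{7}$$
where $\operatorname{adj}$ is the adjugate. All these cells also list $v$. Each entry has degree at most $2+1+1=4$, involves at most one $y_i$, and is affine in it.

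For privacy, let $G_r=M_1\cdots M_r$ and $G_0=I$. For every live matrix $R_r$ in a layer $r<m$, put $R_r'=G_rR_r$. In the hidden layers these matrices are again independent and uniform. Since $\det G_r=1$, we have $\operatorname{adj}(R_r)=\operatorname{adj}(R'_r)G_r$. So (7) equals $\operatorname{adj}(R'_{r-1})R'_r$ for $r<m$, and $\operatorname{adj}(R'_{m-1})G_m$ for $r=m$. The joint law of the live cells thus depends only on $G_m=I+F(y,v)E_{12}$.

For decoding, note that (7) is invertible exactly when $R_{r-1}$ and $R_r$ are. The receiver finds a path through the layers along which all matrices (7) are live and invertible. Their product is a nonzero scalar multiple of $G_m$. The ratio of its $(1,2)$ entry to its $(1,1)$ entry is $F(y,v)$. ∎

Now we prove Theorem 1. Take $d=1$. A Boolean formula of size $s$ can be balanced to depth $O(\log s)$ [18]. Express it with AND and NOT, and replace these by multiplication and addition of $1$. Extract the bits of $\pi(y_i)$ by traces. This gives an arithmetic formula of depth $O(\log s+\log Q)$ that equals $f(\pi(y))$ for *all* $y\in\mathbb F^n$.

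By Lemma 4, an input program of size $(sQ)^{O(1)}K^2$ computes $f$ with error zero. Lemma 3 and the bound $Q\le\max\{4n,2^\ell\}$ complete the proof. ∎

## 7 Achievability Proof for Circuits

We use distributed garbling [16], with a group of independent masks on every wire. Take $d=1$ and a polynomial-size arithmetic circuit over $\mathbb F$ for $f(\pi(y))$. Each gate $g$ is a polynomial of degree at most two in two input wires. One-way functions give a pseudorandom function $\mathrm{PRF}$ with $\lambda$-bit keys and outputs in $\mathbb F$ [19, 20].

### 7.1 The Input Program

1. *Masks and keys:* Each wire has a group of hidden scalar slots, called its *nodes*. Let $r_\omega$ be the value of node $\omega$. For each node $\omega$ and each $e\in\mathbb F$, each party $j$ picks an independent key $k^j_{\omega,e}$.

2. *Transfers:* For a polynomial $E$ of degree at most two, a *transfer of $E$ to $\omega$* consists of the following cells. One cell has polynomial $E+r_\omega$. For each $e$, each $j$ and each bit of $k^j_{\omega,e}$, create a new group of hidden scalars. For each slot $\rho$ of this group, create a cell with polynomial
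$$\rho\,(E+r_\omega-e), \tag{8}$$
to which party $j$ gives that key bit as its offset. Each $\rho$ occurs in only one cell.

3. *Inputs:* For each node $\omega$ on the input wire of party $i$, include a transfer of $y_i$ to $\omega$. Its cells are input cells.

4. *Gates:* Consider a gate $g$, nodes $\omega_1,\omega_2$ on its input wires, a node $\omega$ on its output wire, and $(e_1,e_2)\in\mathbb F^2$. Include a transfer of $g(e_1-r_{\omega_1},e_2-r_{\omega_2})$ to $\omega$, called a *row*. All its cells list $\omega_1,\omega_2,\omega$. For each such cell, with unique identifier $c$, each party $j$ adds to its offset
$$\mathrm{PRF}(k^j_{\omega_1,e_1};c,1)+\mathrm{PRF}(k^j_{\omega_2,e_2};c,2).$$

5. *Output:* For each node $\omega$ on the output wire, include a cell with polynomial $r_\omega$.

All polynomials have degree at most three.

### 7.2 Privacy, Reliability, and Length

Fix a pattern and $y=(y_H,y_C)$. For a live node $\omega$, let $e_\omega$ be the value of its wire on input $y$, plus $r_\omega$. The keys $k^j_{\omega,e_\omega}$ are *active*, and the other keys of $\omega$ are *inactive*. A live row is active if $(e_1,e_2)=(e_{\omega_1},e_{\omega_2})$.

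In an input transfer or an active row, $E+r_\omega=e_\omega$. Apart from the pseudorandom terms, the cells (8) with $e=e_\omega$ hold the active key bits of the honest parties. The live cells (8) with $e\ne e_\omega$ are independent and uniform, because each has its own $\rho$.

**Privacy:** Process the wires in topological order. At each wire, replace the pseudorandom functions of the honest inactive keys of its live nodes by independent random functions.

To justify this step, consider where these keys occur other than as keys of $\mathrm{PRF}$. They occur only as offsets in transfers to nodes of this wire. In an input transfer or an active row, they are perfectly masked, as noted above. Every other live row uses an honest inactive key of an earlier wire. That key's function has already been replaced, and it is evaluated at a distinct point for each cell. So all live cells of such a row are independent and uniform.

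The current hybrid can therefore be sampled with only oracle access to the functions being replaced, and the step follows from pseudorandomness. There are polynomially many keys in total.

In the last hybrid, the view is generated from the numbers $e_\omega$, the active keys, independent uniform values, and the output cells $r_\omega=e_\omega-f(\pi(y))$. The $e_\omega$ are independent and uniform. Hence this hybrid can be sampled efficiently from the pattern and $f(\pi(y))$.

**Reliability:** Let $C=\emptyset$ and suppose that all groups are good. The receiver chooses one live node on each wire. The input transfers give $e_\omega$ and the active keys on the input wires. At each gate, the receiver removes the pseudorandom terms from the active row, and obtains the same data for the next wire. At the output, it computes $e_\omega-r_\omega=f(x)$.

**Length:** For fixed $t$, both $Q$ and $K$ are polynomial in $\lambda$, and so is the size of the input program. Theorem 2 now follows from Lemma 3. ∎

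## 8 Arbitrary Functions

We prove the two bounds of Theorem 3.

**The converse proof:** Given an ARE of length $L$, choose uniform masks $u_1,\dots,u_n\in\mathbb F_2^L$ with sum zero. Let the label of $x_i$ be $\mathrm{Enc}_i(x_i)+u_i$. The selected labels are uniform subject to having sum $Y$. By (1), and by (2) with $C=\emptyset$, they form a PSM protocol. Hence $\Gamma(n,\lambda)\le nL_t(n,\lambda)$.

**The achievability proof:** Each party will sample a PSM protocol, which is evaluated on one share of the input. We lower the degree of $f$ by grouping its variables, as in [17].

Partition $[n]$ into $b=\lfloor n/(2t)\rfloor$ blocks, each of size at least $2t$ and less than $4t$. Party $i$ in block $B$ includes in $y_i$ independent uniform elements $r_{i,w,e}$, for $w\in\{0,1\}^B$ and $e\in[t]$. Thus $d=1+t2^{4t}$ suffices. Define
$$p_{B,w}(X)=\mathbf 1[\pi(y_B)=w]+\sum_{e=1}^tX^e\sum_{i\in B}r_{i,w,e},\qquad z_j=\big(p_{B,w}(\alpha_j)\big)_{B,w},$$
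and
$$\tilde f(z)=\sum_{x\in\{0,1\}^n}f(x)\prod_B z_{B,x_B}.$$
Substituting the $p_{B,w}(X)$ into $\tilde f$ gives a polynomial of degree at most $bt<n$, whose value at $0$ is $f(\pi(y))$. With Lagrange coefficients $\nu'_j$ for $\alpha_1,\dots,\alpha_n$, we obtain
$$f(\pi(y))=\sum_{j=1}^n\nu'_j\tilde f(z_j)\quad\text{for all }y. \tag{9}$$

Let $G_j(z,\mu)=\nu'_j\tilde f(z)+\mu$. This function has $\log Q$ output bits and $N=O(2^{4t}n\log n)$ input bits. The input program is as follows.

1. Party $j$ picks a uniform $\mu_j\in\mathbb F$. One cell with no slots has the offsets $\mu_1,\dots,\mu_n$.
2. Party $j$ samples independent PSM protocols with error $2^{-\lambda'}$ for the output bits of $G_j$. It publishes the labels selected by $\mu_j$, as its offsets in cells with no slots.
3. Consider a bit $\zeta$ of $z_j$ and one position in a pair of labels for that bit. Let $a_0,a_1$ be the bits in this position of the two labels. Party $j$ owns a new group with value $(a_0,a_0+a_1)$. For each slot $v=(v_1,v_2)$ of the group, include a separate copy of Lemma 4 for
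$$F(y,v)=v_1+v_2\,\zeta(y).$$

Each indicator $\mathbf 1[\pi(y_B)=w]$ is a product of fewer than $4t$ traces or their complements. Each $\zeta$ is a trace of a multiple of some $p_{B,w}(\alpha_j)$. So $F$ has depth $O(\log Q)$.

*Reliability:* Let $C=\emptyset$ and suppose that all groups are good. Steps 2 and 3 deliver the labels selected by $(z_j,\mu_j)$ for every $j$. The receiver decodes the values $G_j(z_j,\mu_j)$, adds them, and subtracts $\sum_j\mu_j$. By (9), it obtains $f(x)$.

*Privacy:* Fix a pattern and $y_C$. For $j\in C$, the values of the live slots of Step 3 are part of the pattern, so the corresponding values of $F$ are determined by $z_j$. By Lemma 4, the ideal view can therefore be sampled from the pattern, the shares $(z_j)_{j\in C}$, the sum $\sum_{j\in H}\mu_j$, and the selected labels of the honest parties.

By PSM privacy, these labels can be simulated from the values $G_j(z_j,\mu_j)$, $j\in H$. These values are uniform and independent of each other and of $y$. By (9),
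$$\sum_{j\in H}\mu_j=\sum_{j\in H}G_j(z_j,\mu_j)-f(\pi(y))+\sum_{j\in C}\nu'_j\tilde f(z_j).$$
Every block contains an honest party, so the non-constant coefficients of all the $p_{B,w}$ are independent and uniform. Since $|C|\le t$, the shares $(z_j)_{j\in C}$ are uniform. The view can thus be simulated from $f(\pi(y))$.

*Length:* The input program computes $f$ with error $\eta\le n(\log Q)2^{-\lambda'}$, and has size $Q^{O(1)}K^3\,\Gamma(N,\lambda')$. For fixed $t$, the dimension $d$ is constant, and $\log\Gamma(N,\lambda')=O(\log^2N)$ by [8]. Hence $\sigma$, $K$ and $T$ are polynomial in $n$ and $\lambda$. A choice $\lambda'=\lambda+O(\log(n\lambda))$ gives $T\eta\le2^{-\lambda-1}$. Lemma 3 now yields the upper bound of Theorem 3. ∎

## 9 Conclusion

We showed that one use of an adder channel replaces the trusted dealer in non-interactive secure computation with a constant number of colluders. For short inputs, the resulting encodings have polynomial length for $\mathrm{NC}^1$ unconditionally, and for all polynomial-size circuits given one-way functions. Every function of $n$ bits has such an encoding of quasi-polynomial length. The schemes use hidden values obtained by guessing and testing shares, together with outer encodings that stay private when these values are duplicated. We leave open whether polynomial length can be maintained when $t$ grows logarithmically with $n$.
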